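\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{ }\hfill Q.E.D.\medskip}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Stable measurability and the size of $u_2(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Welch showed that a stably measurable cardinal is equiconsistent with the equation $u_2(\kappa)=\sigma(\kappa)$ holding at some cardinal. Here $u_2(\kappa)$ is the second uniform indiscernible for bounded subsets of $\kappa$, and $\sigma(\kappa)$ is the least height of a transitive $M\prec_{\Sigma_1}H(\kappa^+)$ including $H(\kappa)\cup\{\kappa\}$. We show that above $\beth_\omega$ the equation makes a regular $\kappa$ large in $V$ itself, with no hypothesis on inner models.

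\smallskip
\noindent{\bf Theorem:} {\em If $\kappa>\beth_\omega$ is regular and $u_2(\kappa)=\sigma(\kappa)$, then $\kappa$ is weakly inaccessible.}

\smallskip
Welch conjectured that $u_2(\kappa)<\kappa^+$ for every regular $\kappa>\omega_1$. We prove this from $\beth_\omega$ on.

\smallskip
\noindent{\bf Theorem:} {\em If $\kappa\geq\beth_\omega$, or if $\kappa^{\aleph_1}=\kappa$, then $u_2(\kappa)<\kappa^+$.}

\smallskip
A sharper form of the equiconsistency shows that ``weakly'' cannot be omitted.

\smallskip
\noindent{\bf Theorem:} {\em A stably measurable cardinal is equiconsistent with $u_2(\omega_1)=\sigma(\omega_1)$, and also with $u_2(\kappa)=\sigma(\kappa)$ holding at a regular $\kappa>\beth_\omega$ which is not a strong limit.}

\smallskip
We also show that the $\mathbf{\Sigma}_1$-club property need not imply $u_2(\kappa)=\sigma(\kappa)$.
\end{abstract}

\section{Introduction}

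When every real has a sharp, the second uniform indiscernible $u_2$ is at most $\omega_2$. It can be that large: Woodin \cite[Theorem 3.17]{Wo} proved that $u_2=\omega_2$ if $NS_{\omega_1}$ is saturated and $P(\omega_1)^\#$ exists. Replacing the reals by the bounded subsets of an uncountable cardinal $\kappa$ gives an ordinal $u_2(\kappa)$, and then
$$u_2(\kappa)\leq\sigma(\kappa)\leq\kappa^+ .$$
In \cite{W} Welch compared three properties of a regular uncountable $\kappa$ (the definitions are recalled below):
\begin{itemize}
\item[(S)] $\kappa$ is stably measurable;
\item[(U)] $u_2(\kappa)=\sigma(\kappa)$;
\item[(C)] $\kappa$ has L\"ucke's $\mathbf{\Sigma}_1$-club property.
\end{itemize}

\noindent{\bf Theorem} (\cite{W}, 1.20, 1.26, 2.6 and 2.8) {\em (S) implies (U) and (C). In the Dodd--Jensen core model the three properties are equivalent. The three assertions that some cardinal has the respective property are equiconsistent.}
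\medskip

For two of these properties there are known restrictions on where in $V$ they can occur. A cardinal with (S) is Mahlo \cite{W}, and a cardinal with (C) is $\omega_1$ or a limit cardinal \cite{L}. (For further consequences of (S) see Ben-Neria and L\"ucke \cite{BL}.) The arguments of \cite{W} from (U), on the other hand, pass to the core model and do not restrict $\kappa$ in $V$.

Even the extreme case of (U) was left open there. Question 2 of \cite{W} asks whether a regular $\kappa>\omega_1$ can satisfy $u_2(\kappa)=\kappa^+$, and Welch conjectured that it cannot. If $2^{<\kappa}=\kappa$ this follows by counting. For weakly inaccessible $\kappa$ it had been remarked by Friedman and Woodin \cite{FW}. We know of no earlier ZFC bound for $\kappa=\lambda^+$ with $2^\lambda>\kappa$.

Our main result holds in ZFC, whatever the value of $2^\lambda$.
\medskip

\noindent{\bf Theorem \ref{main}} {\em Suppose that $\lambda\geq\beth_\omega$, or that $\mu\leq\lambda<\mu^{+\omega_1}$ for some infinite $\mu=\mu^{\aleph_1}$. Then (i) $u_2(\lambda)<\lambda^+$; (ii) $u_2(\lambda^+)<\sigma(\lambda^+)$.}
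\medskip

So a regular $\kappa>\beth_\omega$ with (U) is weakly inaccessible, and Welch's conjecture is true from $\beth_\omega$ on. It is true everywhere if $2^{\aleph_1}=\aleph_2$ and SCH holds. We have not proved it in ZFC for all successor cardinals below $\beth_\omega$; the final section gives one more case and describes what remains.

In contrast to the successors above $\beth_\omega$, other accessible cardinals can have (U) at no extra cost in consistency strength.
\medskip

\noindent{\bf Theorem \ref{equicon}} {\em The following are equiconsistent: (i) some cardinal is stably measurable; (ii) $u_2(\omega_1)=\sigma(\omega_1)$; (iii) $u_2(\kappa)=\sigma(\kappa)$ for a regular $\kappa>\beth_\omega$ which is not a strong limit.}
\medskip

In \cite{W} statement (ii) is obtained from the hypotheses of Woodin's theorem. For the club property at $\omega_1$ and at accessible limit cardinals see L\"ucke \cite{L}; what is new here concerns (U). Welch observed that in general neither (U) nor (C) implies (S). Theorem \ref{CnotU} adds that (C) need not imply (U).

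The idea of the main proof is as follows. An ordinal below $u_2(\kappa)$ is the value of a term at finitely many indiscernibles. Evaluating that term at the first $\nu$ indiscernibles, for a fixed uncountable $\nu<\kappa$, gives a function from some $[\nu]^n$ into $\kappa$. We rank such functions in a way that does not mention the sharp they came from. By Shelah's revised GCH theorem \cite{Sh460} they can be cut into pieces of which there are only $\kappa$ many, and so the ranks are bounded below $\kappa^+$. The argument is in the spirit of the Kunen--Martin theorem (see \cite[2G.2]{Mo}). The rank is related to the Galvin--Hajnal norm \cite{GH} and to Shelah's ranks for nice filters \cite[Ch.~V]{Shg}.

\medskip
Note: We work in ZFC. Any statement that mentions $u_2(\kappa)$ presupposes that the bounded subsets of $\kappa$ have sharps. Results of \cite{W} are numbered as in the arXiv version.

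\subsection{On $u_2(\kappa)$ and $\sigma(\kappa)$}

\begin{definition}
Let $\kappa$ be an uncountable cardinal.

(i) $u_2(\kappa)=\sup\{(\kappa^+)^{L[a]}\mid a\mbox{ is a bounded subset of }\kappa\}$.

(ii) A set $M$ is {\em stable} (for $\kappa$) if it is transitive and $H(\kappa)\cup\{\kappa\}\subseteq M\prec_{\Sigma_1}H(\kappa^+)$. The least value of $M\cap\On$ for stable $M$ is $\sigma(\kappa)$.
\end{definition}

Clause (i) agrees with the definition by indiscernibles; see \cite[\S1.2]{W}.

Suppose that $\gamma$ is an infinite ordinal, $a\subseteq\gamma$, and $a^\#$ exists. Let $\la\iota_\xi\mid\xi\in\On\ra$ enumerate the Silver indiscernibles for $L[a]$ above $\gamma$. For a finite set $s$ of ordinals, $\iota_s$ is the increasing tuple of the $\iota_\xi$ with $\xi\in s$. A {\em term} is a Skolem term for $(L[a],\in,a)$ with constants for the ordinals $\leq\gamma$. We use the following standard facts (cf.\ \cite[\S9]{Ka}).
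\begin{itemize}
\item[(I1)] If $|s|=|y|$, then $\iota_s$ and $\iota_y$ satisfy the same formulae in $(L[a],\in,a)$, with these constants allowed.
\item[(I2)] For limit $\zeta$, $L_{\iota_\zeta}[a]$ is the set of all $t(\iota_s)$ with $t$ a term and $s\in[\zeta]^{<\omega}$.
\item[(I3)] For every cardinal $\kappa>\gamma$ we have $\iota_\kappa=\kappa$ and $(\kappa^+)^{L[a]}<\iota_{\kappa+\omega}<\kappa^+$.
\end{itemize}

\begin{lemma}\label{easy}
For bounded $a\subseteq\kappa$, the ordinal $(\kappa^+)^{L[a]}$ is uniformly $\Sigma_1$-definable over $H(\kappa^+)$ from $a^\#$ and $\kappa$. Hence $u_2(\kappa)\leq\sigma(\kappa)$.
\end{lemma}

\pf It is the cardinal successor of $\kappa$ in $L_{\iota_{\kappa+\omega}}[a]$, which is the transitive collapse of the model of $a^\#$ generated by $\kappa+\omega$ indiscernibles. As $a^\#\in H(\kappa)$, this ordinal lies in every stable set. \qed

\subsection{Stable measurability}

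\begin{definition}
Let $\kappa$ be regular and uncountable.

(i) {\em (\cite{W})} $\kappa$ is {\em stably measurable} if some stable set is included in a transitive $N$, closed under ${<}\kappa$-sequences, for which there is an $F$ such that $(N,\in,F)$ is amenable, is iterable, and satisfies ``$F$ is a normal measure on $\kappa$''.

(ii) {\em (\cite[Lemma 4.1]{L})} $\kappa$ has the {\em $\mathbf{\Sigma}_1$-club property} if every $A\subseteq\kappa$ which is the unique solution of a $\Sigma_1$ formula with parameters in $H(\kappa)\cup\{\kappa\}$ either contains a club or is disjoint from one.
\end{definition}

We need only the following consequence of (i).

\begin{theorem}[Welch \cite{W}, 1.10, 1.15--1.17 and 1.20]\label{Q}
Let $\kappa$ be stably measurable. Then the bounded subsets of $\kappa$ have sharps, and there is a stable set $Q$ with $Q\cap\On=u_2(\kappa)$, each element of which lies in $L[a]$ for some bounded $a\subseteq\kappa$.
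\end{theorem}

\section{Bounding $u_2(\kappa)$}

\subsection{On rankings}

In this subsection $\nu$ is a regular uncountable cardinal and $\kappa>\nu$ is a cardinal.

\begin{definition}
A {\em $\nu$-base for $\kappa$} is a set $\F$ of partial functions from $[\nu]^{<\omega}$ to $\kappa$ such that every partial function from $[\nu]^{<\omega}$ to $\kappa$ is the union of fewer than $\nu$ members of $\F$.
\end{definition}

The set of all such partial functions is a $\nu$-base of size $\kappa^\nu$. Fix any $\nu$-base $\F$ for $\kappa$. If $s\subseteq s'$ are finite sets of ordinals and $y\in[\nu]^{|s'|}$, let $\pi_{s',s}(y)$ be the image of $s$ under the order isomorphism from $s'$ to $y$.

\begin{definition}\label{ranking}
(i) A {\em position} is a pair $(s,f)$ with $s\in[\kappa+\omega]^{<\omega}$, $f\in\F$ and $\dom f\subseteq[\nu]^{|s|}$. There is one further position, $q_0=(\varnothing,f_0)$, where $\dom f_0=\{\varnothing\}$ and $f_0(\varnothing)=\kappa$.

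(ii) For a position $q=(s,f)$ and $s\subseteq s'\in[\kappa+\omega]^{<\omega}$ put
$$B(q,s')=\{y\in[\nu]^{|s'|}\mid\pi_{s',s}(y)\in\dom f\}.$$
A position $(s',f')$ is {\em below} $q$ if $s'\supseteq s$, $\dom f'\subseteq B(q,s')$, and $f'(y)<f(\pi_{s',s}(y))$ for all $y\in\dom f'$.

(iii) A {\em splitting} of $q$ consists of such a set $s'$, its {\em support}, and a sequence of fewer than $\nu$ positions $(s',f_i)$ below $q$, its {\em members}, with $\bigcup_i\dom f_i=B(q,s')$.

(iv) A {\em ranking} is a function $r$ from a set of positions to the ordinals such that $q_0\in\dom r$, and every splitting of any $q\in\dom r$ has a member $q'\in\dom r$ with $r(q')<r(q)$.
\end{definition}

The sequence in (iii) may be empty if $B(q,s')$ is empty. Such a $q$ is then not in the domain of any ranking.

\begin{lemma}\label{exists}
There is a ranking all of whose values are less than $(|\F|+\kappa)^+$.
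\end{lemma}

\pf By recursion let $R_\alpha$ be the set of positions each of whose splittings has a member in $R_{<\alpha}=\bigcup_{\beta<\alpha}R_\beta$. These sets increase with $\alpha$, and there are at most $|\F|+\kappa$ positions. So there is $\alpha^*<(|\F|+\kappa)^+$ with $R_{\alpha^*}=R_{<\alpha^*}$. Call this set $R$, and for $q\in R$ let $r(q)$ be the least $\alpha$ with $q\in R_\alpha$. It only remains to show that $q_0\in R$.

Suppose not. For every position $q\notin R$ we may choose a splitting with no member in $R$, because $q\notin R_{\alpha^*}$. Let $X_0=\{q_0\}$, and let $X_{n+1}$ consist of the members of the splittings chosen for the elements of $X_n$. As $\nu$ is regular and uncountable, $X=\bigcup_nX_n$ has size less than $\nu$. Let $S$ be the union of the supports of the splittings chosen for the elements of $X$. Then $S$ is a set of ordinals of size less than $\nu$, so there is an order preserving $e:S\to\nu$.

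We find $q_n=(s_n,f_n)\in X_n$ with $e[s_n]\in\dom f_n$, beginning with $q_0$. Given $q_n$, let $s_{n+1}$ be the support of its chosen splitting. Then $\pi_{s_{n+1},s_n}(e[s_{n+1}])=e[s_n]$, so $e[s_{n+1}]\in B(q_n,s_{n+1})$. Hence some member $q_{n+1}=(s_{n+1},f_{n+1})$ of this splitting has $e[s_{n+1}]\in\dom f_{n+1}$. Since $q_{n+1}$ is below $q_n$,
$$f_{n+1}(e[s_{n+1}])<f_n(e[s_n]).$$
This gives an infinite descending sequence of ordinals, a contradiction. \qed

No sharp occurs in the definition of a ranking. Nevertheless one ranking bounds all of them.

\begin{lemma}\label{bound}
If $r$ is a ranking, then $u_2(\kappa)\leq r(q_0)$.
\end{lemma}

\pf Fix an infinite $\gamma<\kappa$ and $a\subseteq\gamma$. By (I3) it suffices to show that $\iota_{\kappa+\omega}\leq r(q_0)$.

Let $t$ be an $n$-ary term whose value at some increasing tuple of indiscernibles is an ordinal. Put $F_t(y)=t(\iota_y)$ for $y\in[\nu]^n$. By (I1)--(I3) the values of $F_t$ are ordinals below $\iota_\nu$, and $\iota_\nu<\kappa$. Say that a position $(s,f)$ {\em represents} the ordinal $\alpha$ if there is such a term $t$ with $\alpha=t(\iota_s)$ and $f\subseteq F_t$. Say also that $q_0$ represents $\iota_{\kappa+\omega}$. By (I2) every represented ordinal is at most $\iota_{\kappa+\omega}$.

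\medskip
\noindent{\em Claim: If $q$ represents $\alpha$ and $\beta<\alpha$, then $q$ has a splitting all of whose members represent $\beta$.}
\medskip

Let $q=(s,f)$. By (I2) we have $\beta=t'(\iota_{s'})$ for a term $t'$ and some $s'\in[\kappa+\omega]^{<\omega}$. Adding dummy variables to $t'$, we may assume that $s'\supseteq s$. We check that
\begin{equation}\label{less}
F_{t'}(y)<f(\pi_{s',s}(y))\quad\mbox{for all }y\in B(q,s').
\end{equation}
If $q=q_0$ this holds because the right side is $\kappa$. Otherwise let $t$ witness that $q$ represents $\alpha$. The inequality $t'(\iota_{s'})<t(\iota_s)$ is a statement about the tuple $\iota_{s'}$. By (I1) it also holds of $\iota_y$, where it reads $F_{t'}(y)<F_t(\pi_{s',s}(y))$. As $f\subseteq F_t$, this gives (\ref{less}).

Now write $F_{t'}\rest B(q,s')$ as a union of fewer than $\nu$ functions $f_i\in\F$. By (\ref{less}) the positions $(s',f_i)$ form a splitting of $q$, and each of them represents $\beta$. This proves the Claim.

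\medskip
We show by induction on $r(q)$ that if $q\in\dom r$ represents $\alpha$, then $\alpha\leq r(q)$. Let $\beta<\alpha$. The splitting given by the Claim has a member $q'\in\dom r$ with $r(q')<r(q)$. By the inductive hypothesis $\beta\leq r(q')<r(q)$. Hence $\alpha\leq r(q)$. The case $q=q_0$ is what we required. \qed

\noindent{\bf Remark:} The ranking takes the place of an iterated ultrapower. If $\nu$ is measurable and $j$ is the map into the $\kappa$'th iterate of $V$ by a measure on $\nu$, then, with superscripts indicating the model,
$$\iota^a_{\kappa+\omega}\leq\iota^{j(a)}_{j(\nu)+\omega}=j(\iota^a_{\nu+\omega})<j(\kappa),$$
and so $u_2(\kappa)\leq j(\kappa)$. We shall not use this.
\medskip

To compare $u_2(\kappa)$ with $\sigma(\kappa)$ we need a ranking inside a stable set. The definition quantifies over all splittings, and there may be more than $\kappa$ of these. However it is enough to quantify over their sequences of domains.

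\begin{lemma}\label{inside}
Suppose that $2^\nu<\kappa$, and that $M$ is a stable set with $\F\in M$. Then $u_2(\kappa)<M\cap\On$.
\end{lemma}

\pf Since $\F\in H(\kappa^+)$, Lemma \ref{exists} gives a ranking in $H(\kappa^+)$. Let $W$ be the set of sequences of length less than $\nu$ of subsets of $[\nu]^{<\omega}$. Its transitive closure has size $2^\nu$, so $W\in H(\kappa)\subseteq M$. The condition on splittings in Definition \ref{ranking}(iv) is equivalent to the following.
\begin{quote}
$(*)$ For every $q=(s,f)\in\dom r$, every $s'\in[\kappa+\omega]^{<\omega}$ including $s$, and every $\la B_i\mid i<\eta\ra\in W$ with union $B(q,s')$, there is $i<\eta$ such that each position $q'=(s',f')$ below $q$ with $\dom f'=B_i$ satisfies $q'\in\dom r$ and $r(q')<r(q)$.
\end{quote}
Indeed, if $(*)$ fails, then choosing a counterexample $q'$ for each $i$ gives a splitting which violates (iv). Conversely, the domains of the members of a splitting which violates (iv) witness the failure of $(*)$.

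The set of positions, the relation ``below'', the set $[\kappa+\omega]^{<\omega}$ and the function $B$ are elements of $H(\kappa^+)$ which are $\Sigma_1$-definable from $\F$, $\kappa$ and $\nu$. So they lie in $M$. With these and $W$ as parameters, all quantifiers in $(*)$ are bounded. By $\Sigma_1$-elementarity there is therefore a ranking $r\in M$. By Lemma \ref{bound}, $u_2(\kappa)\leq r(q_0)<M\cap\On$. \qed

\subsection{When there is a small base}

\begin{lemma}\label{succ}
Let $\F$ be a $\nu$-base for a cardinal $\lambda>\nu$. For $0<\gamma<\lambda^+$ let $e_\gamma$ map $\lambda$ onto $\gamma$. Then $\{e_\gamma\circ f\mid 0<\gamma<\lambda^+,\ f\in\F\}$ is a $\nu$-base for $\lambda^+$.
\end{lemma}

\pf A partial function from $[\nu]^{<\omega}$ to $\lambda^+$ has bounded range. So it equals $e_\gamma\circ g$ for some $\gamma$ and some partial function $g$ into $\lambda$. Now decompose $g$. \qed

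We quote the revised GCH theorem in the form $(*)_6$ of \cite[\S0]{Sh460}.

\begin{theorem}[Shelah]\label{rgch}
For every cardinal $\lambda\geq\beth_\omega$ there are $n<\omega$ and a family $\mathcal P\subseteq[\lambda]^{<\beth_\omega}$ of size $\lambda$ such that every element of $[\lambda]^{<\beth_\omega}$ is the union of fewer than $\beth_n$ members of $\mathcal P$.
\end{theorem}

\begin{lemma}\label{small}
Suppose that $\lambda\geq\beth_\omega$, or that $\mu\leq\lambda<\mu^{+\omega_1}$ for some infinite $\mu=\mu^{\aleph_1}$. Then for some regular uncountable $\nu$ with $2^\nu\leq\lambda$ there is a $\nu$-base for $\lambda$ of size at most $\lambda$.
\end{lemma}

\pf In the first case take $n$ and $\mathcal P$ from Theorem \ref{rgch}, and let $\nu=\beth_n^+$. Then $2^\nu<\beth_\omega\leq\lambda$. Transfer $\mathcal P$ to $[\nu]^{<\omega}\times\lambda$ by a bijection, and keep those members which are graphs of partial functions. A partial function from $[\nu]^{<\omega}$ to $\lambda$ has size less than $\beth_\omega$, and all its subsets are partial functions. So this family is a $\nu$-base.

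In the second case let $\nu=\omega_1$, so that $2^\nu\leq\mu$, and use induction on $\lambda$. For $\lambda=\mu$ take all partial functions. At successors use Lemma \ref{succ}. A limit cardinal $\lambda$ with $\mu<\lambda<\mu^{+\omega_1}$ is the supremum of smaller cardinals $\lambda_k\geq\mu$, $k<\omega$. The union of bases for the $\lambda_k$ is a base for $\lambda$, since a function into $\lambda$ is the union of its restrictions to the preimages of the $\lambda_k$. \qed

\begin{theorem}\label{main}
Suppose that $\lambda\geq\beth_\omega$, or that $\mu\leq\lambda<\mu^{+\omega_1}$ for some infinite $\mu=\mu^{\aleph_1}$. Then (i) $u_2(\lambda)<\lambda^+$; (ii) $u_2(\lambda^+)<\sigma(\lambda^+)$.
\end{theorem}

\pf Take $\nu$ and a base $\F$ from Lemma \ref{small}. Part (i) follows from Lemmata \ref{exists} and \ref{bound}, with $\lambda$ in place of $\kappa$.

For (ii) let $\kappa=\lambda^+$ and let $M$ be stable for $\kappa$. Then $\F\in H(\kappa)\subseteq M$. The existence of a sequence $\la e_\gamma\mid0<\gamma<\kappa\ra$ of surjections $e_\gamma:\lambda\to\gamma$ is a $\Sigma_1$ statement about $\lambda$ and $\kappa$ which holds in $H(\kappa^+)$. So $M$ contains such a sequence. It then also contains the $\nu$-base for $\kappa$ which Lemma \ref{succ} builds from this sequence and $\F$. As $2^\nu\leq\lambda<\kappa$, Lemma \ref{inside} gives $u_2(\kappa)<M\cap\On$. \qed

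\begin{corollary}\label{inacc}
If $\kappa>\beth_\omega$ is regular and $u_2(\kappa)=\sigma(\kappa)$, then $\kappa$ is weakly inaccessible. Under GCH, every regular $\kappa>\omega_2$ with $u_2(\kappa)=\sigma(\kappa)$ is inaccessible.
\end{corollary}

\pf Apply Theorem \ref{main}(ii). Under GCH we have $\beth_\omega=\aleph_\omega$ and $\aleph_2^{\aleph_1}=\aleph_2$, so its hypothesis holds for all $\lambda\geq\omega_2$. \qed

\begin{corollary}
If $2^{\aleph_1}=\aleph_2$ and SCH holds, then $u_2(\kappa)<\kappa^+$ for every regular $\kappa>\omega_1$. Under Martin's Maximum, $\omega_1$ is the only regular cardinal $\kappa$ with $u_2(\kappa)=\kappa^+$.
\end{corollary}

\pf Under the first hypothesis $\kappa^{\aleph_1}=\kappa$ for all regular $\kappa\geq\omega_2$, so Theorem \ref{main}(i) applies. Martin's Maximum implies this hypothesis \cite{FMS}, and it implies $u_2=\omega_2$ \cite{Wo}. \qed

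\section{Two constructions}

\subsection{$u_2(\kappa)=\sigma(\kappa)$ at accessible cardinals}

We take $\Col(\omega,{<}\kappa)$ to consist of the finite partial functions $p$ on $\kappa\times\omega$ with $p(\xi,n)<\xi$. We take $\Add(\lambda,\kappa)$ to consist of the partial functions from $\kappa\times\lambda$ to $2$ of size less than $\lambda$. The theory ZFC$^-$ includes Collection and the wellordering principle.

\begin{lemma}\label{force}
Let $\kappa$ be stably measurable. Let $\PP$ be $\Col(\omega,{<}\kappa)$, or $\Add(\lambda,\kappa)$ for a regular $\lambda<\kappa$, and let $G$ be $\PP$-generic. Then in $V[G]$ the cardinal $\kappa$ is regular, $u_2(\kappa)=\sigma(\kappa)$, and $\kappa$ has the $\mathbf{\Sigma}_1$-club property.
\end{lemma}

\pf In the case of the collapse put $\lambda=\omega$. Let $Q$ be as in Theorem \ref{Q}. First note that $\kappa$ is inaccessible. Otherwise $Q$ would contain an injection of $\kappa$ into $P(\gamma)$ for some $\gamma<\kappa$, and this would lie in some $L[a]$ in which $\kappa$ is an indiscernible. So $\PP\subseteq H(\kappa)$, and $\PP$ has size $\kappa$ and the $\kappa$-chain condition. Thus $\kappa$ stays regular, and $H(\kappa^+)^{V[G]}=H(\kappa^+)[G]$.

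For $\xi<\kappa$ let $\PP_\xi$ consist of the conditions with domain included in $\xi\times\lambda$, and let $G_\xi=G\cap\PP_\xi$. Every element of $H(\kappa)^{V[G]}$ has a $\PP_\xi$-name in $H(\kappa)$ for some $\xi<\kappa$. So every bounded subset of $\kappa$ in $V[G]$ lies in a generic extension $L[a][G_\xi]$, with $a\in V$ bounded in $\kappa$, and therefore has a sharp.

Put $M=\{\tau^G\mid\tau\in Q\mbox{ is a $\PP$-name}\}$. This is a transitive subset of $H(\kappa^+)^{V[G]}$ which includes $H(\kappa)^{V[G]}\cup\{\kappa\}$. The rank of $\tau^G$ is at most that of $\tau$, so $M\cap\On\leq Q\cap\On$. We show that $M$ is stable in $V[G]$. Some care is needed, because $\PP$ need not belong to $Q$.

In $V$ let $\mu=2^\lambda$. Call $N\in V$ {\em suitable} if it is a transitive model of ZFC$^-$ with $H(\mu^+)\cup\{\kappa\}\subseteq N$ and $\PP\cap N\in N$. A subset of $\kappa\times\lambda$ has size less than $\lambda$ just when its lexicographic order type is less than $\lambda$. So membership in $\PP$, and hence suitability, is $\Delta_1$ in the parameters $\kappa$, $\lambda$ and $H(\mu^+)$. These all lie in $Q$.

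\medskip
\noindent{\em Claim 1: If $N$ is suitable, then $G\cap N$ is $(\PP\cap N)$-generic over $N$.}
\medskip

For the collapse this is clear, as $\PP\subseteq N$. In the other case $G\cap N$ is a filter on $\PP\cap N$, since it is closed under unions of pairs. Let $A\in N$ be a maximal antichain of $\PP\cap N$. It is an antichain of $\PP$, so $|A|\leq\mu$. Then $d=\bigcup_{p\in A}\dom p$ belongs to $N$ and has lexicographic order type less than $\mu^+$. As $H(\mu^+)\subseteq N$, every partial function from $d$ to $2$ is in $N$. So for any $p\in\PP$ the condition $p\rest d$ lies in $N$ and is compatible with a member of $A$. Then $p$ is compatible with that member too. Hence $A$ is maximal in $\PP$, and $G$ meets it.

\medskip
\noindent{\em Claim 2: Let $\varphi$ be $\Sigma_1$, let $\vec\tau$ be $\PP$-names in $Q$, and suppose $V[G]\models\varphi(\vec\tau^{\,G})$. Then there is a suitable $N\in Q$ with $\vec\tau\in N$ and $N[G\cap N]\models\varphi(\vec\tau^{\,G})$.}
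\medskip

By L\'evy absoluteness the statement holds in $H(\kappa^+)[G]$, so some $p\in G$ forces it over $H(\kappa^+)$. Take an elementary substructure of $H(\kappa^+)$ of size $\kappa$ which includes $H(\kappa)\cup\{\kappa,\PP,\vec\tau\}$. It is transitive, and it witnesses in $H(\kappa^+)$ that
$$\exists N\,\big(N\mbox{ is suitable}\ \wedge\ p,\vec\tau\in N\ \wedge\ N\models\mbox{``}p\Vdash_{\PP\cap N}\varphi(\vec\tau)\mbox{''}\big).$$
This is $\Sigma_1$ in parameters from $Q$, so it has a witness $N\in Q$. As $N$ is transitive, each $\PP$-name in $N$ is a $(\PP\cap N)$-name, and has the same value under $G\cap N$ as under $G$. Claim 2 now follows from Claim 1.

\medskip
For such $N$ we have $N[G\cap N]\subseteq M$, so $M\models\varphi(\vec\tau^{\,G})$. Thus $M$ is stable in $V[G]$. Together with Lemma \ref{easy} this gives
$$\sigma(\kappa)^{V[G]}\leq Q\cap\On=u_2(\kappa)^V\leq u_2(\kappa)^{V[G]}\leq\sigma(\kappa)^{V[G]}.$$

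Finally suppose that in $V[G]$ the set $A\subseteq\kappa$ is the unique solution of $\psi(A,\kappa,z)$, where $\psi$ is $\Sigma_1$ and $z$ has a $\PP_\xi$-name $\dot z\in H(\kappa)$. Apply Claim 2 to $\exists A\,\psi(A,\kappa,z)$, with the names $\check\kappa$, $\dot z$ and $\check\PP_\xi$. By upward absoluteness $A$ is the unique solution in $N[G\cap N]$. This model is an extension of $N[G_\xi]$ by a weakly homogeneous forcing, and $z\in N[G_\xi]$. So $A\in N[G_\xi]$. Since $N\in L[a]$ for some bounded $a$, it follows that $A\in L[b]$ for a bounded $b\subseteq\kappa$ coding $a$ and $G_\xi$. Hence $A$ contains, or is disjoint from, a final segment of the club of indiscernibles for $L[b]$ below $\kappa$. \qed

\begin{theorem}\label{equicon}
The following are equiconsistent: (i) some cardinal is stably measurable; (ii) $u_2(\omega_1)=\sigma(\omega_1)$; (iii) $u_2(\kappa)=\sigma(\kappa)$ for a regular $\kappa>\beth_\omega$ which is not a strong limit.
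\end{theorem}

\pf From (i), Lemma \ref{force} gives (ii) using $\Col(\omega,{<}\kappa)$. It gives (iii) using $\Add(\lambda,\kappa)$ with $\lambda=\beth_\omega^+$, since this forcing leaves $\beth_\omega$ unchanged and makes $2^\lambda\geq\kappa$. The converse directions are instances of \cite[Theorem 2.8]{W}. \qed

\subsection{The club property with $u_2(\kappa)<\sigma(\kappa)$}

L\"ucke \cite[Cor.~7.3]{L} showed that every regular limit of measurable cardinals has the $\mathbf{\Sigma}_1$-club property. Welch used this to separate (C) from (S). By minimising $u_2(\kappa)$ we can also separate (C) from (U).

\begin{theorem}\label{CnotU}
Let $\kappa$ be a regular limit of measurable cardinals. Then there is an inner model in which $\kappa$ is inaccessible and has the $\mathbf{\Sigma}_1$-club property, but $u_2(\kappa)<\sigma(\kappa)$.
\end{theorem}

\pf Call $A\subseteq\kappa$ {\em rich} if $L_\kappa[A]$ is a model of ZFC with a proper class of measurable cardinals. Rich sets exist, since we can arrange that $L_\kappa[A]=V_\kappa$. As $\kappa$ is regular, $H(\kappa)^{L[A]}=L_\kappa[A]$ for every $A\subseteq\kappa$. So if $A$ is rich, then in $L[A]$ the cardinal $\kappa$ is an inaccessible limit of measurables. It has the club property there, and its bounded subsets have sharps. Put $w(A)=u_2(\kappa)^{L[A]}$, and choose a rich $A$ with $w(A)$ least.

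Work in $L[A]$, and let $M$ be stable. The existence of a rich set is a $\Sigma_1$ statement about $\kappa$, so there is a rich $A'\in M$. Now $w(A')$ is the supremum of the ordinals $(\kappa^+)^{L[a]}$ for sets of ordinals $a\in L_\kappa[A']$. The model $L_\kappa[A']$ contains all countable ordinals, so it computes $a^\#$ correctly. By Lemma \ref{easy} and Collection in $H(\kappa^+)$, the ordinal $w(A')$ is $\Sigma_1$-definable from $A'$ and $\kappa$. Hence
$$u_2(\kappa)=w(A)\leq w(A')<M\cap\On .$$
\qed

\section{When $\kappa<\beth_\omega$}

The next bound needs no cardinal arithmetic. It shows in particular that $u_2(\omega_1)=\omega_2$ and $u_2(\omega_2)=\omega_3$ cannot both hold.

\begin{theorem}\label{consec}
If $\lambda$ is regular and uncountable and $u_2(\lambda)=\lambda^+$, then $u_2(\lambda^+)<\lambda^{++}$.
\end{theorem}

\pf Let $\kappa=\lambda^+$. For $a,b\subseteq\lambda$ write $a<^*b$ if $(\theta^+)^{L[a]}<(\theta^+)^{L[b]}$, where $\theta$ is an uncountable cardinal in which $a$ and $b$ are bounded. All such $\theta$ are indiscernibles for $L[a,b]$. So the relation does not depend on $\theta$: it says that one fixed formula belongs to $(a,b)^\#$.

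For $\xi<\kappa$ choose a bounded $b_\xi\subseteq\lambda$ with $(\lambda^+)^{L[b_\xi]}>\xi$. Given $a\subseteq\lambda$, let $\xi=\sup_{\delta<\lambda}(\lambda^+)^{L[a\cap\delta]}$. Then $\xi<\kappa$ by (I3), and $a\cap\delta<^*b_\xi$ for all $\delta<\lambda$.

Take $X\prec H(\kappa^+)$ containing $\lambda$, $a$, $b_\xi$ and $(a,b_\xi)^\#$, such that $\delta=X\cap\lambda$ is an ordinal below $\lambda$. The transitive collapse of $X$ sends $(a,b_\xi)^\#$ to $(a\cap\delta,b_\xi)^\#$. Indeed the syntactic properties of a sharp pass to the collapsed theory by elementarity. Its Ehrenfeucht--Mostowski models are wellfounded because they embed into those of $(a,b_\xi)^\#$. As $a\cap\delta<^*b_\xi$, it follows that $a<^*b_\xi$.

Every bounded subset of $\kappa$ is constructible from a subset of $\lambda$. So $u_2(\kappa)=\sup_{\xi<\kappa}(\kappa^+)^{L[b_\xi]}$, and this is less than $\kappa^+$. \qed

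Combining this with Theorem \ref{main} and the remark of Friedman and Woodin on weakly inaccessible cardinals, we obtain:

\begin{corollary}
Suppose that $\kappa>\omega_1$ is regular and $u_2(\kappa)=\kappa^+$. Then $\kappa$ is a successor cardinal $\lambda^+<\beth_\omega$, and $\kappa^{\aleph_1}>\kappa$. If $\lambda$ is regular, then also $u_2(\lambda)<\lambda^+$.
\end{corollary}

The first case of Welch's conjecture that we leave open is therefore the following.

\medskip
{\em Question 1:} Is $u_2(\omega_2)=\omega_3$ consistent? It would require $2^{\aleph_1}>\aleph_2$ and $u_2<\omega_2$. Is even $u_2(\omega_2)=\sigma(\omega_2)$ consistent?

\medskip
Of the implications between (S), (U) and (C), one remains undecided.

\medskip
{\em Question 2:} For regular $\kappa$, does $u_2(\kappa)=\sigma(\kappa)$ imply the $\mathbf{\Sigma}_1$-club property?

\medskip
By Corollary \ref{inacc}, a counterexample would be weakly inaccessible or lie below $\beth_\omega$.

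\end{document}
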